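# Classical solutions of path-dependent mean-field and Bellman equations with non-differentiable data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and uniqueness of classical solutions for uniformly parabolic, semilinear, path-dependent mean-field PDEs whose drifts and diffusion matrices depend on the whole path and on its law. The data need not be differentiable in the path. They must be Lipschitz, and a past time window of length $h$ must have influence $O(h^\theta)$ on them, for some $\theta>1/2$. The threshold $1/2$ and the resulting Hölder exponent $2\theta-1$ of the second derivative are optimal. The same argument gives an Evans–Krylov theorem for path-dependent Bellman equations.

## 1. Introduction

Write $\Sigma_i=\sigma_i\sigma_i^\top$. We study

$$
\begin{aligned}
&\partial_tu+\tfrac12\operatorname{tr}\big(\Sigma_1(t,\omega,\mu)\partial^2_\omega u\big)+b_1(t,\omega,\mu)\cdot\partial_\omega u\\
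&\quad+\int\Big[\tfrac12\operatorname{tr}\big(\Sigma_2(t,\tilde\omega,\mu)\partial_{\tilde\omega}\partial_\mu u\big)+b_2(t,\tilde\omega,\mu)\cdot\partial_\mu u\Big]\mu(d\tilde\omega)\\
&\quad+f\big(t,\omega,u,\sigma_1^\top\partial_\omega u,\mu,u(t,\cdot,\mu)_\#\mu\big)=0,\qquad u(T,\cdot,\cdot)=\Phi .
\end{aligned}\tag{1}
$$

Here $\omega$ is a path, $\mu$ is a law on paths, and the derivatives are those of Dupire and Lions.

### Known results

Tang and H. Zhang [14, §3.2] solve (1) for $(b_i,\sigma_i)=(0,I)$, when $f$ and $\Phi$ have Lipschitz "strong vertical derivatives" up to order two. This extends Peng and Wang [12]. In [14, §3.3] they also state a result for path-dependent coefficients without measure dependence, and sketch an extension to $(b_1,\sigma_1)(\omega)$ and $(b_2,\sigma_2)(\mu)$. That statement needs a further hypothesis, as Theorem 3(c) below shows. Other constructions of classical solutions [6, 8, 11] use twice Fréchet differentiable or cylindrical data.

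For nonlinear equations, Bouchard, Loeper and Tan [1] obtain one Hölder continuous vertical derivative from $C^{1+\alpha}$ data. They leave open whether uniform ellipticity can regularize the solution. Bouchard and Tan [2] prove that it does for linear equations in dimension one whose data depend on the path only through $\omega(t)$ and one integral $\int_0^t\omega\,dA$. For Markovian McKean–Vlasov equations, smoothing results were proved by Chaudru de Raynal and Frikha [4]. For path-dependent Bellman equations, Zhou [17] identifies the value functional as the unique viscosity solution.

### What is new

* Theorem 1 solves (1) with all coefficients depending on $(t,\omega,\mu)$, in every dimension, without any path derivative of the data. Neither a finite-dimensional structure nor a small horizon is assumed.
* Theorem 2 gives classical solutions of fully nonlinear path-dependent Bellman equations. For this class it answers the question in [1].
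* Theorem 3 shows that the exponents are optimal and that ellipticity cannot be dropped.

The earlier hypotheses are not all special cases of ours. For constant coefficients, [14] allows smooth data that violate our window condition (2). Within its special structure, [2] allows rougher data.

The mechanism is simple. During a time $r^2$ the path moves by about $r$. Erasing this piece of its history, while keeping its endpoint, changes the solution by $O(r^{1+2\theta})$. This is of higher order than $r^2$ exactly when $\theta>1/2$. We exploit this with the perturbation method of Campanato and Caffarelli [3]. The idea of transferring smoothing to the measure variable through linear functional derivatives comes from the Markovian theory [4].

## 2. Setting and results

Let $\mathbb D$ be the space of càdlàg paths $[0,T]\to\mathbb R^d$, with the sup norm $\|\cdot\|$ and the coordinate $\sigma$-field. Let $\mathcal P_2$ be the set of laws on $\mathbb D$ with $\|\mu\|_2^2=\int\|\omega\|^2d\mu<\infty$, with the Wasserstein distance $W_2$. Write $\omega_t=\omega(\cdot\wedge t)$, let $\mu_t$ be the stopped law, and put $\langle\phi,\mu\rangle=\int\phi\,d\mu$.

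All functionals of time are non-anticipative. *Continuous* means measurable in the paths and continuous for the distance $|t-t'|+\|\omega_t-\omega'_{t'}\|+W_2(\mu_t,\mu'_{t'})$, with analogous terms for further variables.

The derivatives are those of [14]:

* $\partial_tu$ is the right derivative of $h\mapsto u(t+h,\omega_t,\mu_t)$ at $0$.
* $\partial_\omega u$ and $\partial^2_\omega u$ are the derivatives of $x\mapsto u(t,\omega+x1_{[t,T]},\mu)$ at $0$. The derivative $\partial_{\tilde\omega}$ is defined in the same way.
* $\partial_\mu u$ is defined by requiring, for $\eta$ with law $\mu$ and $\xi\in L^2$,
$$u\big(t,\omega,\operatorname{Law}(\eta+\xi1_{[t,T]})\big)=u(t,\omega,\mu)+E[\partial_\mu u(t,\omega,\mu,\eta)\cdot\xi]+o(\|\xi\|_{L^2}).$$

A *classical solution* of (1) is a continuous $u$ with $|u|\le C(1+\|\omega\|+\|\mu\|_2)$ that has the following properties. The five derivatives in (1) exist and are continuous for $t<T$. The four spatial ones are bounded on each set $\{t\le T-\varepsilon\}$. The equation holds at every point.

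### The window condition

Fix $\theta\in(1/2,1)$ and put $\alpha=2\theta-1$. For a function $\phi$ on $\mathbb D$, let $[\phi]_t$ be the least $K$ such that

$$
\begin{aligned}
|\phi(\omega)-\phi(\omega')|&\le K\|\omega_t-\omega'_t\|&&\text{for all }\omega,\omega',\\
|\phi(\omega)-\phi(\omega')|&\le K(r'-r)^\theta\|\omega_t-\omega'_t\|&&\text{if }\omega=\omega'\text{ on }[0,t]\setminus[r,r'),
\end{aligned}\tag{2}
$$

where $0\le r<r'\le t$. A function with $[\phi]_t<\infty$ is measurable, since it is the limit of its values on step approximations of the path.

This class is stable under Lipschitz functions, and under suprema of families with bounded seminorms. It contains:

* every functional that is Lipschitz for $|\omega(t)|+\|\omega\|_{L^p(0,t)}$ with $1\le p<2$, taking $\theta\le1/p$;
* the fractional integral $\int_0^t(t-s)^{\theta-1}\omega(s)\,ds$ and its running maximum.

A *linear derivative* of $\phi(\mu)$ is a function $\delta\phi$ such that
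$$\phi(\mu')-\phi(\mu)=\int_0^1\langle\delta\phi(\mu+\lambda(\mu'-\mu);\cdot),\mu'-\mu\rangle\,d\lambda .$$
We normalize it by $\delta\phi(\mu;0)=0$.

**Assumption (A).** The data $b_i$, $\sigma_i$ (of size $d\times d$), $f(t,\omega,y,z,\mu,\nu)$ and $\Phi$ are continuous, where $\nu\in\mathcal P_2(\mathbb R)$. The following bounds hold uniformly in the remaining variables, with $t=T$ in the case of $\Phi$.

1. $|b_i|,|\sigma_i|\le L$ and $\Sigma_i\ge L^{-1}I$.
2. Each $\phi\in\{b_i,\sigma_i,f,\Phi\}$ satisfies $[\phi]_t\le L$ as a function of $\omega$.
3. Each such $\phi$ has a continuous linear derivative $\delta\phi(\ldots;\tilde\omega)$ in $\mu$, and $[\delta\phi]_t\le L$ as a function of $\tilde\omega$.
4. $f$ has a linear derivative $\delta_\nu f(\ldots;\tilde y)$ in $\nu$. The derivatives $\partial_yf$, $\partial_zf$ and $\partial_{\tilde y}\delta_\nu f$ are continuous and bounded by $L$.

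**Theorem 1.** *Under (A), equation (1) has a unique classical solution. With $C=C(d,L,T,\theta)$,*
$$|\partial_\omega u|+|\partial_\mu u|\le C,\qquad|\partial^2_\omega u|+|\partial_{\tilde\omega}\partial_\mu u|\le C(T-t)^{-1/2}.$$
*The maps $x\mapsto\partial_\omega^2u(t,\omega+x1_{[t,T]},\mu)$ and $x\mapsto\partial_{\tilde\omega}\partial_\mu u(t,\omega,\mu,\tilde\omega+x1_{[t,T]})$ are $\alpha$-Hölder with constant $C(T-t)^{-\theta}$.*

### Equations without a measure variable

Let $A$ be a compact metric space. Consider

$$
\partial_tv+\sup_{a\in A}\Big\{\tfrac12\operatorname{tr}\big(\sigma\sigma^\top(t,\omega,a)\partial_\omega^2v\big)+b(t,\omega,a)\cdot\partial_\omega v+f(t,\omega,v,\sigma^\top\partial_\omega v,a)\Big\}=0,\tag{3}
$$

with $v(T)=\Phi$. We assume that $b,\sigma$ are continuous, that $|b|,|\sigma|,[b]_t,[\sigma]_t\le L$, and that $\sigma\sigma^\top\ge L^{-1}I$. We also assume that $[\Phi]_T<\infty$, and that $f$ is continuous for $t<T$, is $L$-Lipschitz in $y$ and in $z$, and satisfies $[f(t,\cdot,y,z,a)]_t\le\ell(t)$. We treat two cases.

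**(S)** $A$ is a single point, and $\ell(t)+|f(t,0,0,0)|=O((T-t)^{-1/2})$.

**(B)** $\ell$ is constant and $f$ is continuous up to $T$. For $\phi=b,\sigma,f$ and $s\ge t$,
$$|\phi(s,\omega_t,\ldots)-\phi(t,\omega_t,\ldots)|\le L_n\sqrt{s-t}\qquad\text{whenever }\|\omega\|+|y|+|z|\le n.$$

Controls at time $t$ are $A$-valued processes, progressive for the filtration of the increments of a Brownian motion $B$ after $t$. Given a control, solve
$$dX=b(s,X,a_s)\,ds+\sigma(s,X,a_s)\,dB,\qquad X_t=\omega_t,$$
$$-dY=f(s,X,Y,Z,a_s)\,ds-Z\cdot dB,\qquad Y(T)=\Phi(X).$$
The *value functional* is $v(t,\omega)=\sup_{a(\cdot)}Y(t)$.

**Theorem 2.** *In case (B), $v$ has continuous derivatives $\partial_tv,\partial_\omega v,\partial_\omega^2v$ on $[0,T)\times\mathbb D$ and satisfies (3) at every point. The map $x\mapsto\partial_\omega^2v(t,\omega+x1_{[t,T]})$ is locally $\beta$-Hölder, for some $\beta=\beta(d,L,\theta)>0$.*

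**Theorem 3.** *Let $d=1$.*

*(a) There is a convex $\Phi$, Lipschitz for the norm of $L^2(0,T)$, for which the problem $\partial_tu+\frac12\partial_\omega^2u=0$, $u(T)=\Phi$, has no classical solution. This $\Phi$ satisfies (2) with $\theta=1/2$.*

*(b) For each $\theta\in(1/2,1)$, the exponent $\alpha$ in Theorem 1 cannot be increased, even for this heat equation.*

*(c) Let $\sigma=0$, $f=0$, $\Phi(\omega)=\omega(T)$ and $b(t,\omega)=\int_0^T\min(\omega_t(r)^+,1)\,dr$. Then (3) has no classical solution.*

The data in (c) satisfy assumptions (A3) and (A4) of [14, §3.3].

### Results used without proof

**(T1)** We use the standard $L^2$ theory of Lipschitz SDEs, McKean–Vlasov SDEs and BSDEs: existence, uniqueness, stability and the flow property. In particular [16], two BSDEs with data $(\zeta,f)$ and $(\zeta',f')$ satisfy
$$E\sup|Y-Y'|^2+E\!\int|Z-Z'|^2ds\le CE\Big[|\zeta-\zeta'|^2+\Big(\int|(f-f')(s,Y',Z')|\,ds\Big)^2\Big].$$

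**(T2)** We use the functional Itô formula of [5] and [14, §2.3]. Let $u$ have the regularity of a classical solution. Let $X$ and $\tilde X$ be Itô processes after time $t$ with bounded coefficients. Suppose $\tilde X$ lives on a separate probability space and has coefficients $(\tilde b,\tilde\sigma)$ and law $m\in\mathcal P_2$. Then on $[t,T)$,
$$du(s,X,m)=\partial_tu\,ds+\partial_\omega u\cdot dX+\tfrac12\operatorname{tr}(\partial_\omega^2u\,d\langle X\rangle)+\tilde E\big[\tilde b\cdot\partial_\mu u+\tfrac12\operatorname{tr}(\tilde\sigma\tilde\sigma^\top\partial_{\tilde\omega}\partial_\mu u)\big]ds .$$

**(T3)** Dynamic programming: $v(t,\omega)$ is unchanged if the terminal condition is replaced by $Y(s)=v(s,X)$ at a time $s\ge t$. Moreover,
$$|v(s,\omega_t)-v(t,\omega)|\le C'(1+\|\omega\|)\sqrt{s-t},\tag{4}$$
where $C'$ depends only on the bounds for the data. In case (B) see [13] and [17, §2.2]. A càdlàg initial segment enters those results as a fixed parameter of the coefficients. In case (S) both facts follow from the flow identity $Y(s)=v(s,X)$.

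**(T4)** The Evans–Krylov theorem [7, 10, 15]. Let $F$ be convex and uniformly elliptic, with $F(0)=0$. A continuous viscosity solution of $\partial_sU+F(\nabla^2U)=0$ in $[0,1)\times\{|x|<1\}$ has $C^{1+\bar\alpha/2,2+\bar\alpha}$ norm at most $C\sup|U|$ on $[0,\frac14]\times\{|x|\le\frac12\}$. The constants $C$ and $\bar\alpha\in(0,1)$ depend only on $d$ and the ellipticity constants.

## 3. Regularity without a measure variable

Let $K>0$ satisfy
$$K\ge[\Phi]_T+\int_0^T\ell(s)\,ds+\sup_s\,(T-s)\ell(s).$$

**Proposition 4.** *In case (S), $v$ has continuous derivatives for $t<T$ and solves (3). With $C=C(d,L,T,\theta)$,*
$$
\begin{gathered}
[v(t,\cdot)]_t+|\partial_\omega v|\le CK,\qquad|\partial_\omega^2v|\le CK(T-t)^{-1/2},\\
|\partial^2_\omega v(t,\omega+x1_{[t,T]})-\partial_\omega^2v(t,\omega)|\le CK(T-t)^{-\theta}|x|^\alpha .
\end{gathered}\tag{5}
$$
*The same holds, with the same $C$, for a problem posed on $[t_0,t_1]\subset[0,T]$. In that case $K$ is computed on $[t_0,t_1]$, and $t_1$ replaces $T$ in (5).*

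We prove Proposition 4 and Theorem 2 together. The proof is identical on subintervals. In case (S), $C$ depends only on $d,L,T,\theta$. In case (B) we take $K\ge1$, and $C$ may also depend on the data and on a bound for $\|\omega\|$.

### 3.1. The window condition propagates

Start $X$ and $X'$ from $(t,\omega)$ and $(t,\omega')$ with the same control. Let $\delta$ be the factor multiplying $K$ in whichever line of (2) is under consideration. Then $|\omega(t)-\omega'(t)|\le\delta$. Changing the path first on $[0,t)$ and then on $[t,s]$ gives, for every $\phi$,
$$|\phi(X)-\phi(X')|\le[\phi]_s\Big(\delta+\sup_{[t,s]}|X-X'|\Big),\qquad s\ge t .$$
The inequalities of Doob and Gronwall give $E\sup_{[t,T]}|X-X'|^2\le C\delta^2$. Applying (T1) and taking the supremum over controls, we get
$$[v(t,\cdot)]_t\le C\Big([\Phi]_T+\int_t^T\ell(s)\,ds\Big)\le CK.\tag{6}$$

### 3.2. Comparison with a finite-dimensional equation

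Fix $(t,\omega)$ with $t<T$, and a vector $q$ with $|q|\le CK$. Put $R=c_0\sqrt{T-t}$, where $c_0=c_0(L,T)\le\frac12$ is chosen so that $c_0\sqrt T\le\min(1,\frac1{2L})$. For $0<r\le R$ set
$$Q_r=[t,t+r^2]\times\{|x|\le r\},\qquad V(s,x)=v(s,\omega_t+x1_{[s,T]})-q\cdot x .$$
By (6), $V$ is $CK$-Lipschitz in $x$.

Let $\pi(s)=s$ in case (S) and $\pi(s)=t$ in case (B). Define the frozen data
$$(\bar b,\bar\sigma)(s,a)=(b,\sigma)(\pi(s),\omega_t,a),\qquad\bar y(s)=v(\pi(s),\omega_t),$$
$$\bar f(s,a)=f(\pi(s),\omega_t,\bar y(s),\bar\sigma^\top q,a)+\bar b\cdot q,$$
$$F(s,M)=\sup_a\big\{\tfrac12\operatorname{tr}(\bar\sigma\bar\sigma^\top M)+\bar f\big\}.$$
For $s\le s':=t+r^2$ put
$$U_r(s,x)=\sup_{a(\cdot)}E\Big[V(s',\bar X(s'))+\int_s^{s'}\bar f(\rho,a_\rho)\,d\rho\Big],\qquad\bar X=x+\int_s^\cdot\bar\sigma(\rho,a_\rho)\,dB .$$
This function solves $\partial_sU_r+F(s,\nabla^2U_r)=0$ on $[t,s')\times\mathbb R^d$. In case (S) it is a Gaussian convolution plus a function of time. In case (B) it is a continuous viscosity solution [9].

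**Lemma 5.** *Let $\gamma\in\{0,\alpha\}$. Suppose that for $t\le s\le t+R^2$ and almost every $x\in\mathbb R^d$,*
$$|\nabla V(s,x)|\le CK\big((\sqrt{s-t}+|x|)/R\big)^\gamma.\tag{7}$$
*Then $\sup_{Q_r}|V-U_r|\le CKR\,(r/R)^{2+\gamma}$ for $0<r\le R$.*

*Proof.* Put $\varepsilon=r/R$, so that $r\le\varepsilon\le1$. Fix $(s,x)\in Q_r$ and a control. Start $X$ from $(s,\omega_t+x1_{[s,T]})$, and solve the BSDE on $[s,s']$ with $Y(s')=v(s',X)$. Set
$$\xi=X-\omega(t),\qquad\Delta=r+\sup_{[t,s']}|\xi|+\sup_{[s,s']}|\bar X|,\qquad\zeta=v(s',X)-q\cdot\xi(s').$$
The coefficients are bounded, so $\|\Delta\|_{L^4}\le Cr$. Along $X$ we have $|b-\bar b|+|\sigma-\bar\sigma|\le C\Delta$. Hence
$$\|\xi(s')-\bar X(s')\|_{L^2}\le Cr^2 .$$

The paths $X_{s'}$ and $\omega_t+\xi(s')1_{[s',T]}$ differ only on $[t,s')$, and by at most $\Delta$. So (6) gives the key estimate
$$\|\zeta-V(s',\xi(s'))\|_{L^2}\le CKr^{2\theta+1}=CKr^{2+\alpha}.$$
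Combining the last two bounds with (7), we get
$$E|\zeta-V(s',\bar X(s'))|\le CKr^2\varepsilon^\gamma,\qquad\|\zeta-V(s',0)\|_{L^2}\le CKr\varepsilon^\gamma.\tag{8}$$

Put $\hat Z=Z-\sigma^\top q$ and $\mathcal R=f(\rho,X,Y,Z,a_\rho)+b\cdot q-\bar f$. Then
$$Y(s)-q\cdot x=\zeta+\int_s^{s'}(\bar f+\mathcal R)\,d\rho-\int_s^{s'}\hat Z\cdot dB.\tag{9}$$

We have $\|Y(\rho)-\bar y(\rho)\|_{L^2}\le CKr$. In case (S) this follows from $Y(\rho)=v(\rho,X)$ and (6). In case (B), apply (T1) to $Y-v(t,\omega)$: its terminal value is $O(r)$ in $L^2$ by (4) and (6), and the interval has length at most $r^2$.

Also $\ell(\rho)\le K/(T-\rho)\le K/R^2$ on $[s,s']$. Thus
$$|\mathcal R|\le CKR^{-2}\Delta+L|Y-\bar y|+L|\hat Z|.$$
With $N^2=E\int_s^{s'}|\hat Z|^2d\rho$, this yields
$$\Big\|\int_s^{s'}|\mathcal R|\,d\rho\Big\|_{L^2}\le CKr\varepsilon^2+LrN.\tag{10}$$

The left side of (9) is deterministic, so $N$ is the standard deviation of $\zeta+\int(\bar f+\mathcal R)\,d\rho$. The integral of $\bar f$ is deterministic in case (S) and is $O(r^2)$ in case (B). Since $Lr\le\frac12$, (8) and (10) give $N\le CKr\varepsilon^\gamma+N/2$. Hence $N\le CKr\varepsilon^\gamma$.

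Taking expectations in (9), we conclude that
$$\Big|Y(s)-q\cdot x-E\Big[V(s',\bar X(s'))+\int_s^{s'}\bar f\,d\rho\Big]\Big|\le CK(r^2\varepsilon^\gamma+r\varepsilon^2)\le CKR\varepsilon^{2+\gamma}.$$
Now take the supremum over controls and use (T3). ∎

### 3.3. Iteration

The frozen equation has the quadratic solutions
$$P(s,x)=c+p\cdot x+\tfrac12x\cdot Mx-\int_t^sF(\rho,M)\,d\rho,\qquad M=M^\top.\tag{11}$$
Let $\mathcal E(U,r)$ be the infimum of $\sup_{Q_r}|U-P|$ over all such $P$. We claim that
$$\mathcal E(U_r,\lambda r)\le C_0\lambda^{2+\bar\alpha}\,\mathcal E(U_r,r),\qquad0<\lambda\le\tfrac12,\tag{12}$$
where $C_0$ and $\bar\alpha$ depend only on $d,L$, and $\bar\alpha=1$ in case (S).

To prove this, take any $P$ as in (11). The difference $U=U_r-P$ solves $\partial_sU+\tilde F(s,\nabla^2U)=0$, where $\tilde F(s,M')=F(s,M+M')-F(s,M)$. Set
$$\tilde P(s,x)=U(t,0)+\nabla U(t,0)\cdot x+\tfrac12x\cdot\nabla^2U(t,0)x-\int_t^s\tilde F(\rho,\nabla^2U(t,0))\,d\rho .$$
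Then $P+\tilde P$ has the form (11). So it suffices to show that
$$\sup_{Q_{\lambda r}}|U-\tilde P|\le C_0\lambda^{2+\bar\alpha}\sup_{Q_r}|U|.$$

In case (B) this is (T4), rescaled. In case (S) the equation is linear, with coefficients independent of $x$. Caccioppoli's inequality for the spatial derivatives and Sobolev embedding give $|\nabla^jU|\le C_jr^{-j}\sup_{Q_r}|U|$ on $Q_{r/2}$, with $C_j=C_j(d,L)$. The cases $j=3,4$ and the equation give
$$|\nabla^2U-\nabla^2U(t,0)|\le C\lambda r^{-2}\sup_{Q_r}|U|\qquad\text{on }Q_{\lambda r}.$$
Expanding $U(t,\cdot)$ by Taylor's formula and integrating the equation in time proves (12).

Now assume (7). Let $1<\kappa\le2+\gamma$ with $\kappa<2+\bar\alpha$. Choose $\lambda\le\frac12$ with $C_0\lambda^{2+\bar\alpha}\le\frac12\lambda^\kappa$, and put $r_k=\lambda^kR$. Lemma 5 and (12) give
$$\mathcal E(V,r_{k+1})\le\tfrac12\lambda^\kappa\,\mathcal E(V,r_k)+CKR\lambda^{k\kappa}.$$

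Since $V$ is $CK$-Lipschitz in $x$, the function $U_R$ is within $CKR$ on $Q_R$ of
$$P_0(s)=V(t+R^2,0)+\int_s^{t+R^2}F(\rho,0)\,d\rho .$$
By Lemma 5 the same holds for $V$. By induction there are $P_k$ of the form (11), with coefficients $(c_k,p_k,M_k)$ and $p_0=0$, $M_0=0$, such that
$$\sup_{Q_{r_k}}|V-P_k|\le CKR\lambda^{k\kappa}.\tag{13}$$
Comparing the polynomials $P_k(t,\cdot)$ and $P_{k+1}(t,\cdot)$ on $\{|x|\le r_{k+1}\}$ gives
$$|c_{k+1}-c_k|+r_k|p_{k+1}-p_k|+r_k^2|M_{k+1}-M_k|\le CKR\lambda^{k\kappa}.\tag{14}$$
We apply this construction twice.

**First application.** Take $q=0$, $\gamma=0$ and $\kappa=1+\alpha$. Condition (7) holds by (6). By (14), $p_k$ has a limit $p$, and $|p_k-p|+r_k|M_k|\le CK\lambda^{k\alpha}$. So (13) gives
$$|V(s,x)-V(s,0)-p\cdot x|\le CKr(r/R)^\alpha\qquad\text{on }Q_r,\quad0<r\le R.\tag{15}$$
In particular $\partial_\omega v(t,\omega)=p$ exists. The base point was arbitrary, so $V$ is differentiable in $x$ everywhere.

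Let $(s,x)\in Q_{r/2}$ and $|y|=r/2$. Apply (15) at the base point $(s,\omega_t+x1_{[s,T]})$, whose radius $c_0\sqrt{T-s}$ lies in $[R/2,R]$. This gives
$$|V(s,x+y)-V(s,x)-\nabla V(s,x)\cdot y|\le CKr(r/R)^\alpha .$$
By (15) at $(t,\omega)$, the same bound holds with $p$ in place of $\nabla V(s,x)$. Therefore
$$|\nabla V-p|\le CK(r/R)^\alpha\qquad\text{on }Q_{r/2}.$$
Together with $|\nabla V|\le CK$, this proves (7) for $q=\partial_\omega v(t,\omega)$ and $\gamma=\alpha$.

**Second application.** Take $q=\partial_\omega v(t,\omega)$, $\gamma=\alpha$ and $\kappa=2+\beta$. Here $\beta=\alpha$ in case (S), and $\beta=\min(\alpha,\bar\alpha/2)$ in case (B). Now all three coefficients converge by (14), and $M=\lim M_k$ satisfies $|M|\le CK/R$. The other two limits are $V(t,0)$ and $\nabla V(t,0)=0$. Since $F$ is Lipschitz in $M$, we obtain on $Q_r$, for $r\le R$,
$$
\Big|v(s,\omega_t+x1_{[s,T]})-v(t,\omega)-q\cdot x-\tfrac12x\cdot Mx+\int_t^sF(\rho,M)\,d\rho\Big|\le\frac{CKr^{2+\beta}}{R^{1+\beta}}.\tag{16}
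$$

Take $s=t$ in (16) and vary the base point vertically. The function $x\mapsto v(t,\omega+x1_{[t,T]})$ then has a second-order expansion at every point, with a locally uniform remainder. Compare the expansions at two points $x,x'$ with $|x-x'|\le R/2$, on the ball of radius $|x-x'|$ about $x$, as in (14). This shows that the function is $C^2$, that $M=\partial_\omega^2v(t,\omega)$, and that the Hessians at $x$ and $x'$ differ by at most $CKR^{-1-\beta}|x-x'|^\beta$. For more distant points use $|M|\le CK/R$. In case (S) this proves (5), because $(1+\alpha)/2=\theta$.

Next take $x=0$ and $r^2=s-t\downarrow0$ in (16). This gives $\partial_tv(t,\omega)=-F(t,M)$, which is (3).

### 3.4. Continuity of the derivatives

**Lemma 6.** *Let $v^n$ and $v$ be value functionals on $[t_n,T]$ and $[t,T]$, where $t_n\to t<T$. Suppose that the estimates above, including (4), hold uniformly in $n$. Suppose also that $v^n(s,\cdot)\to v(s,\cdot)$ pointwise for each $s\in(t,T)$. If $\|\omega^n_{t_n}-\omega_t\|\to0$, then $\partial_\omega^jv^n(t_n,\omega^n)\to\partial_\omega^jv(t,\omega)$ for $j=0,1,2$.*

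*Proof.* Fix $x$ and $s\in(t,T)$. Advance the time to $s$ using (4). Then use (6) to replace $\omega^n_{t_n}$ by $\omega_t$ and to move the jump from $t_n$ to $s$. For large $n$ this gives
$$|v^n(t_n,\omega^n+x1_{[t_n,T]})-v^n(s,\omega_t+x1_{[s,T]})|\le C_x\big(\sqrt{s-t_n}+\|\omega^n_{t_n}-\omega_t\|\big).$$
The analogous bound holds for $v$. Let $n\to\infty$ and then $s\downarrow t$. We find that
$$v^n(t_n,\omega^n+x1_{[t_n,T]})\to v(t,\omega+x1_{[t,T]})\qquad\text{for every }x.$$
These functions of $x$ are locally bounded in $C^{2+\beta}$. By Arzelà–Ascoli, their first two derivatives converge. ∎

Taking $v^n=v$ shows that $\partial_\omega v$ and $\partial_\omega^2v$ are continuous. By (3), so is $\partial_tv$. This proves Proposition 4 and Theorem 2. ∎

## 4. Proof of Theorem 1

For $m\in\mathcal P_2$ write $\phi^m=\phi(\cdot,\cdot,m)$ and
$$\mathcal L_i^mw=\tfrac12\operatorname{tr}(\Sigma_i^m\partial_\omega^2w)+b_i^m\cdot\partial_\omega w .$$
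By (A), the data are Lipschitz in $\mu$ and $\nu$ for $W_2$.

### Step 1. Construction of $u$

Given $(t,\mu)$, let $\eta$ have law $\mu$ and be independent of $B$. Let $m=m^{t,\mu}$ be the law of the solution of
$$d\tilde X=b_2(s,\tilde X,m)\,ds+\sigma_2(s,\tilde X,m)\,dB,\qquad\tilde X_t=\eta_t.\tag{17}$$
By (T1),
$$W_2(m^{t,\mu},m^{t',\mu'})\le C\big(W_2(\mu_t,\mu'_{t'})+|t-t'|^{1/2}\big).$$
The map $s\mapsto m_s$ is continuous on $[t,T]$.

For $\nu\in C([t,T];\mathcal P_2(\mathbb R))$, let $v^\nu$ be the solution given by Proposition 4 of
$$\partial_sv+\mathcal L_1^mv+f(s,\omega,v,(\sigma_1^m)^\top\partial_\omega v,m,\nu_s)=0,\qquad v(T)=\Phi(\cdot,m).\tag{18}$$
It satisfies (5) with $K\le C$. By (T1),
$$\sup_\omega|v^\nu-v^{\nu'}|(s,\omega)\le C\int_s^TW_2(\nu_r,\nu'_r)\,dr.$$
So some power of the map $\nu\mapsto(v^\nu(s,\cdot)_\#m)_s$ is a contraction of $C([t,T];\mathcal P_2(\mathbb R))$. Let $\nu$ be the unique fixed point of this map, and define
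$$v^{t,\mu}=v^\nu,\qquad u(t,\omega,\mu)=v^{t,\mu}(t,\omega).$$
Uniqueness in (17) and uniqueness of the fixed point give
$$v^{t,\mu}(s,\omega)=u(s,\omega,m_s),\qquad s\ge t.\tag{19}$$

Let primes denote the objects attached to $(t,\mu')$, and put $v=v^{t,\mu}$ and $e=v'-v$. Then (T1) and (6) give
$$\sup_\omega|e(s,\omega)|\le CW_2(m,m')+C\int_s^TW_2(\nu_r,\nu_r')\,dr,$$
$$W_2(\nu_s,\nu'_s)\le\sup_\omega|e(s,\omega)|+CW_2(m,m').$$
By Gronwall's lemma, $|e|\le CW_2(\mu_t,\mu'_t)$. The same argument, comparing with zero data, gives linear growth of $u$.

Thus $u$ is Lipschitz in $(\omega,\mu)$. By (4) and (19) it is jointly continuous. By (19) and Lemma 6, so are $\partial_\omega u$ and $\partial_\omega^2u$ for $t<T$. They satisfy the stated bounds by (5).

Steps 2–4 prove the following representation.

**Claim.** *For $t<T$ there is a function $H(t,\omega,\mu,\mu';\tilde\omega)$ such that*
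$$u(t,\omega,\mu')-u(t,\omega,\mu)=\langle H(t,\omega,\mu,\mu';\cdot),\mu'-\mu\rangle.\tag{20}$$
*As a function of $\tilde\omega$, it satisfies (5) with $K\le C$. The derivatives $\partial_{\tilde\omega}H$ and $\partial_{\tilde\omega}^2H$ are continuous in all variables.*

### Step 2. Linearization of the backward equation

For $\phi=b_i,\sigma_i,\Phi$ put
$$\bar\delta\phi=\int_0^1\delta\phi(\ldots,m+\lambda(m'-m);\tilde\omega)\,d\lambda,$$
and put $\bar\delta\Sigma_i=\bar\delta\sigma_i(\sigma_i^{m'})^\top+\sigma_i^m\bar\delta\sigma_i^\top$. Then $\phi^{m'}-\phi^m=\langle\bar\delta\phi,m'-m\rangle$, also for $\phi=\Sigma_i$. Define
$$\bar\delta\mathcal L_iw(s,\omega;\tilde\omega)=\tfrac12\operatorname{tr}\big(\bar\delta\Sigma_i(s,\omega;\tilde\omega)\,\partial_\omega^2w(s,\omega)\big)+\bar\delta b_i(s,\omega;\tilde\omega)\cdot\partial_\omega w(s,\omega).$$
By (A),
$$[\bar\delta\mathcal L_iw(s,\omega;\cdot)]_s\le C\big(|\partial_\omega w|+|\partial_\omega^2w|\big)(s,\omega).\tag{21}$$

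Change the last four arguments of $f$ in (18) one at a time. The difference between the primed and unprimed values of $f$ is then
$$f_y\,e+f_z\cdot\big((\sigma_1^{m'})^\top\partial_\omega v'-(\sigma_1^m)^\top\partial_\omega v\big)+\langle f_\mu,m'-m\rangle+\langle\psi,\nu'_s-\nu_s\rangle .$$
Here $f_y$, $f_z$, $f_\mu(\tilde\omega)$ and $\psi(\tilde y)$ depend on $(s,\omega)$. They are the averages of $\partial_yf$, $\partial_zf$, $\delta f$ and $\delta_\nu f$ over the corresponding segments. Since $\nu_s=v(s,\cdot)_\#m$, and likewise for $\nu'_s$,
$$\langle\psi,\nu_s'-\nu_s\rangle=\langle\psi(v'(s,\cdot)),m'-m\rangle+\langle c\,e(s,\cdot),m\rangle,$$
where $c(s,\omega;\tilde\omega)=\int_0^1\partial_{\tilde y}\psi\big((v+\lambda e)(s,\tilde\omega)\big)\,d\lambda$.

Subtracting the two copies of (18) therefore gives
$$\partial_se+\mathcal L_1^me+f_ye+f_z\cdot(\sigma_1^m)^\top\partial_\omega e+\langle c\,e(s,\cdot),m\rangle+\langle k,m'-m\rangle=0,$$
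with $e(T)=\langle\bar\delta\Phi,m'-m\rangle$, where
$$k(s,\omega;\tilde\omega)=\bar\delta\mathcal L_1v'+f_z\cdot\bar\delta\sigma_1^\top\partial_\omega v'+f_\mu+\psi(v'(s,\tilde\omega))-\psi(v'(s,0)).$$
These coefficients are continuous for $s<T$. They satisfy $|f_y|,|f_z|,|c|\le L$ and, by (5) and (21),
$$k(s,\omega;0)=0,\qquad[k(s,\omega;\cdot)]_s\le C(T-s)^{-1/2}.$$

Let $X$ start from $(s,\omega)$ with coefficients $(b_1^m,\sigma_1^m)$. Let $d\Gamma=\Gamma(f_y\,dr+f_z\cdot dB)$ along $X$, with $\Gamma(s)=1$. Define
$$\mathsf P_{s,r}\varphi(\omega)=E[\Gamma(r)\varphi(X_r)],\qquad\mathsf C_r\varphi(\omega)=\langle c(r,\omega;\cdot)\varphi,m\rangle .$$
Both are kernels with total variation at most $C$. Apply Itô's formula to $\Gamma(r)e(r,X)$ on $[s,T-\varepsilon]$ and let $\varepsilon\downarrow0$. This gives
$$e(s)=\mathsf P_{s,T}e(T)+\int_s^T\mathsf P_{s,r}\big(\langle k(r),m'-m\rangle+\mathsf C_re(r)\big)\,dr .$$

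Since $e$ is bounded, we may iterate this identity. The resulting kernel is
$$\mathsf S_{t,r}=\mathsf P_{t,r}+\sum_{j\ge1}\int_{t<r_1<\dots<r_j<r}\mathsf P_{t,r_1}\mathsf C_{r_1}\mathsf P_{r_1,r_2}\cdots\mathsf C_{r_j}\mathsf P_{r_j,r}\,dr_1\cdots dr_j.\tag{22}$$
Its $j$-th term has total variation at most $C^{j+1}/j!$.

Fix $\omega$, and set
$$G(\tilde\omega)=\mathsf S_{t,T}\big(\bar\delta\Phi(\cdot;\tilde\omega)\big)(\omega),\qquad g_0(r,\tilde\omega)=\mathsf S_{t,r}\big(k(r,\cdot;\tilde\omega)\big)(\omega).$$
Fubini's theorem gives
$$e(t,\omega)=J(G,g_0),\qquad J(G,g):=\langle G,m'-m\rangle+\int_t^T\langle g(r,\cdot),m'-m\rangle\,dr.\tag{23}$$
Both $G$ and $g_0$ vanish at $\tilde\omega=0$. They satisfy $[G]_T\le C$ and $[g_0(r,\cdot)]_r\le C(T-r)^{-1/2}$. By dominated convergence, $g_0$ is continuous for $r<T$.

### Step 3. From $m'-m$ to $\mu'-\mu$

Using Proposition 4, define $w_j$ and $g_{j+1}$ recursively by
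$$\partial_sw_j+\mathcal L_2^mw_j+g_j=0,\qquad w_0(T)=G,\qquad w_j(T)=0\quad(j\ge1),$$
$$g_{j+1}(s,\tilde\omega)=\int\bar\delta\mathcal L_2w_j(s,\chi;\tilde\omega)\,m'(d\chi).$$
By (5) and (21), each $g_j$ is an admissible source in case (S) and vanishes at $\tilde\omega=0$. Also $[g_1(s,\cdot)]_s\le C(T-s)^{-1/2}$.

Apply Itô's formula to $w_j$ under $m'$ and under $m$, and subtract. The term $\langle(\mathcal L_2^{m'}-\mathcal L_2^m)w_j,m'\rangle$ equals $\langle g_{j+1},m'-m\rangle$. Hence
$$J(w_j(T),g_j)=\langle w_j(t,\cdot),\mu'-\mu\rangle+J(0,g_{j+1}).\tag{24}$$

We show that the $g_j$ decay geometrically. For $\Lambda\ge1$ put
$$\ell_\Lambda(s)=e^{\Lambda(T-s)}(T-s)^{-1/2},\qquad\|g\|_*=\sup_s\,[g(s,\cdot)]_s/\ell_\Lambda(s).$$
Fix $s$, and let $\tau=T-s$ and $h=\min(\tau,1/\Lambda)$. Then
$$\int_s^T\ell_\Lambda(r)\,dr=2\sqrt\tau\int_0^1e^{\Lambda\tau y^2}dy\le2\sqrt\tau\int_0^1e^{\Lambda\tau y}dy\le2h\,\ell_\Lambda(s),$$
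and
$$\sup_{s\le r<s+h}(s+h-r)\,\ell_\Lambda(r)\le h\,\ell_\Lambda(s).$$

Let $j\ge1$. By (6), $[w_j(s+h,\cdot)]_{s+h}\le Ch\,\ell_\Lambda(s)\|g_j\|_*$. So Proposition 4 applies to $w_j$ on $[s,s+h]$ with $K=Ch\,\ell_\Lambda(s)\|g_j\|_*$. It gives
$$\big(|\partial_\omega w_j|+|\partial_\omega^2w_j|\big)(s,\cdot)\le C\sqrt h\,\ell_\Lambda(s)\|g_j\|_* .$$
By (21), $\|g_{j+1}\|_*\le C\Lambda^{-1/2}\|g_j\|_*$, with $C$ independent of $\Lambda$. We fix $\Lambda$ large and obtain $\|g_j\|_*\le C2^{-j}$.

It follows that $J(0,g_j)\to0$. By (23) and (24), identity (20) holds with
$$H(t,\omega,\mu,\mu';\tilde\omega)=\sum_{j\ge0}w_j(t,\tilde\omega).$$
The $j$-th term is bounded by $C2^{-j}(1+\|\tilde\omega\|)$ and satisfies (5) with $K\le C2^{-j}$. Thus $H$ satisfies (5).

### Step 4. Continuity of the derivatives of $H$

Take a convergent sequence $(t_n,\omega^n,\mu^n,\mu'^n,\tilde\omega^n)$ with limit time $t<T$. Mark the associated objects with a superscript $n$. Then $m^n\to m$ and $m'^n\to m'$ in $W_2$. Say that functions $\varphi^n$ of paths *converge continuously* if $\varphi^n(\chi^n)\to\varphi(\chi)$ whenever $\chi^n\to\chi$ uniformly.

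Fix a time in $(t,T)$. At that time $v^n$, $v'^n$ and their first two vertical derivatives converge continuously, by (19) and Step 1. Hence so do $f_y^n$, $f_z^n$, $c^n$ and $k^n$. The same is true of $\bar\delta\Phi^n$.

Each operator in (22) preserves bounded continuous convergence. For $\mathsf C_r^n$, couple $m^n$ with $m$ and use dominated convergence. For $\mathsf P^n_{s,r}$, use the convergence of $X^n$ and $\Gamma^n$ in $L^2$, uniformly in time. The latter argument also covers the first factor, which starts from $(t_n,\omega^n)$. Dominated convergence in (22) now shows that $G^n\to G$ and $g_0^n(s,\cdot)\to g_0(s,\cdot)$ pointwise, for $s\in(t,T)$.

Suppose that $g_j^n(s,\cdot)\to g_j(s,\cdot)$ pointwise for all such $s$. The Feynman–Kac formula and the uniform Lipschitz bounds give $w_j^n(s,\cdot)\to w_j(s,\cdot)$. By Lemma 6, the first two vertical derivatives converge continuously at each such $s$. Therefore $g_{j+1}^n(s,\cdot)\to g_{j+1}(s,\cdot)$. By induction, these convergences hold for every $j$.

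A last application of Lemma 6 shows that the first two vertical derivatives of $w_j^n$ at $(t_n,\tilde\omega^n)$ converge. The bounds of order $2^{-j}$ allow us to sum over $j$. This proves the Claim.

### Step 5. The derivatives in $\mu$ and $t$

Apply (20) with $\mu'=\operatorname{Law}(\eta+\xi1_{[t,T]})$:
$$u(t,\omega,\mu')-u(t,\omega,\mu)=E\int_0^1\partial_{\tilde\omega}H(t,\omega,\mu,\mu';\eta+\lambda\xi1_{[t,T]})\cdot\xi\,d\lambda .$$
The function $\partial_{\tilde\omega}H$ is bounded and continuous. By the Cauchy–Schwarz inequality and bounded convergence, $\partial_\mu u$ exists and
$$\partial_\mu u=\partial_{\tilde\omega}H(t,\omega,\mu,\mu;\tilde\omega),\qquad\partial_{\tilde\omega}\partial_\mu u=\partial^2_{\tilde\omega}H(t,\omega,\mu,\mu;\tilde\omega).$$
The Claim gives the continuity of these derivatives and the stated bounds.

For the time derivative, let $\tilde X$ solve (17). Put
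$$H_h=H(t+h,\omega_t,\mu_t,m_{t+h};\cdot),\qquad\xi=\tilde X(t+h)-\eta(t).$$
By (19) and (20),
$$v^{t,\mu}(t+h,\omega_t)-u(t+h,\omega_t,\mu_t)=E\big[H_h(\tilde X_{t+h})-H_h(\eta_t)\big].$$
By the window condition, replacing $\tilde X_{t+h}$ with $\eta_t+\xi1_{[t+h,T]}$ changes the right side by $O(h^{\theta+1/2})=O(h^{1+\alpha/2})$. Taylor's formula and (5) then show that the right side equals
$$E\big[\partial_{\tilde\omega}H_h(\eta_t)\cdot\xi+\tfrac12\xi\cdot\partial^2_{\tilde\omega}H_h(\eta_t)\xi\big]+O(h^{1+\alpha/2}).$$

As $h\downarrow0$, we have the bounded convergences
$$h^{-1}E[\xi\mid\eta]\to b_2(t,\eta,\mu),\qquad h^{-1}E[\xi\xi^\top\mid\eta]\to\Sigma_2(t,\eta,\mu).$$
By the Claim, $\partial_tu$ therefore exists and
$$\partial_tu(t,\omega,\mu)=\partial_sv^{t,\mu}(t,\omega)-\int\Big[b_2\cdot\partial_\mu u+\tfrac12\operatorname{tr}(\Sigma_2\,\partial_{\tilde\omega}\partial_\mu u)\Big]\mu(d\tilde\omega).$$
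Together with (18) at $s=t$, this is (1). Continuity of $\partial_tu$ follows from the equation.

### Step 6. Uniqueness

Let $\hat u$ be a classical solution. Fix $(t,\mu)$, and put $m=m^{t,\mu}$ and $\hat\nu_s=\hat u(s,\cdot,m)_\#m$. The curve $\hat\nu$ is continuous by dominated convergence.

Start $X$ from any $(s,\omega)$ with $s\ge t$, with coefficients $(b_1^m,\sigma_1^m)$. By (T2) and (1), the pair $(\hat u,\sigma_1^\top\partial_\omega\hat u)(r,X,m)$ solves, on $[s,T-\varepsilon]$, the BSDE with the driver that defines $v^{\hat\nu}$. Its terminal value tends to $\Phi(X,m)$ in $L^2$ as $\varepsilon\downarrow0$. By (T1),
$$\hat u(s,\omega,m)=v^{\hat\nu}(s,\omega).$$
So $\hat\nu$ is the fixed point of Step 1, and $\hat u=u$. ∎

## 5. Proof of Theorem 3

By Itô's formula, a classical solution of the heat equation must equal
$$u(t,\omega)=E\,\Phi\big(\omega_t+(B-B(t))1_{[t,T]}\big).$$

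Fix $t_0<T$. For $k\ge1$ put $h_k=4^{-k}(T-t_0)$ and $I_k=[t_0+h_k,t_0+2h_k]$. These intervals are disjoint. For $c_k\ge0$ define the convex functional
$$\Phi(\omega)=\sum_kc_k\Big|\frac1{h_k}\int_{I_k}\omega(s)\,ds\Big| .$$
The average of $B-B(t_0)$ over $I_k$ is a centred Gaussian variable with variance $s_k^2=4h_k/3$. Let $N$ be a standard normal variable, with density $\varphi$. Then
$$U(x):=u(t_0,x1_{[t_0,T]})=\sum_kc_kE|x+s_kN| .$$
The $k$-th term has second derivative $2c_ks_k^{-1}\varphi(x/s_k)$.

**(a)** Take $c_k=\sqrt{h_k}/k$. By the Cauchy–Schwarz inequality,
$$|\Phi(\omega)-\Phi(\omega')|\le\sum_kk^{-1}\|\omega-\omega'\|_{L^2(I_k)}\le2\|\omega-\omega'\|_{L^2(0,T)}.$$
Every term of $U$ is convex, so Fatou's lemma gives
$$\liminf_{x\to0}\frac{U(x)+U(-x)-2U(0)}{x^2}\ge\sqrt3\,\varphi(0)\sum_k\frac1k=\infty .$$
Thus $\partial_\omega^2u(t_0,0)$ does not exist.

The failure need not be confined to one time. Sum these functionals with weights $2^{-j}$ over a dense sequence of times $t_j$. The sum is still Lipschitz in $L^2$. By convexity, $\partial_\omega^2u(t_j,0)$ fails to exist for every $j$.

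**(b)** Take $c_k=h_k^\theta$. Then
$$|\Phi(\omega)-\Phi(\omega')|\le2\int_{t_0}^T(s-t_0)^{\theta-1}|\omega-\omega'|(s)\,ds,$$
so $[\Phi]_T<\infty$. The series for $U''$ converges uniformly, and each of its terms is largest at $0$. Hence, for some $c>0$,
$$U''(0)-U''(s_k)\ge2c_ks_k^{-1}\big(\varphi(0)-\varphi(1)\big)=c\,s_k^{2\theta-1}.$$
Since $s_k\to0$, the function $U''$ is not Hölder continuous of any order greater than $2\theta-1$.

**(c)** By the chain rule, a classical solution satisfies $u(0,x)=X(T)$, where $\dot X(s)=b(s,X)$ and $X(0)=x$. If $x\le0$, then $X\equiv x$ and $u(0,x)=x$. If $0<x\le1$, then $X\ge x$, so $b\ge Tx$ and $u(0,x)\ge(1+T^2)x$. Thus $u(0,\cdot)$ is not differentiable at $0$. This argument uses only continuous paths. ∎
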